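\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def \p{{\mathbb P}}
\def \Hom{{\rm Hom}}

\begin{document}

\title{Unirationality of the varieties of linear spaces on a cubic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $X\subset \p^n$, $n\geq 3$, be a smooth cubic hypersurface over a field $k$ of characteristic zero, and let $F_r$ be the scheme of $r$-planes contained in $X$. Its expected dimension is
$$\delta_r=(r+1)(n-r)-\binom{r+3}{3}.$$
When $X$ is general and $\delta_r>0$, the scheme $F_r$ is smooth and connected of this dimension (\cite{DM}, Th\'eor\`eme 2.1). By adjunction, its canonical bundle is ${\cal O}(\binom{r+3}{2}-n-1)$. So $F_r$ is a Fano manifold if
\begin{equation}\label{fano}
n\geq \binom{r+3}{2}.
\end{equation}
Otherwise it carries a non-zero canonical form and cannot be unirational.

In the range (\ref{fano}), $F_r$ is rationally connected by \cite{Ca} and \cite{KMM}, and one asks whether it is unirational. For $r=0$ the answer is classical: by the work of Segre, Manin and Koll\'ar (\cite{Se}, \cite{M}, \cite{K}), a smooth cubic of dimension at least two with a rational point is unirational. For general $r$, unirationality is known when $n$ is large. Results of this kind hold in any degree: see X.~Chen \cite{Ch}, Debarre and Manivel \cite{DM}, who confirm a conjecture of Barth and Van de Ven \cite{BV}, and more recently Erman and Riedl \cite{ER}. Debarre and Manivel point out how far their bounds are from the Fano range. For lines on a cubic they need $n\geq 433$, while (\ref{fano}) reads $n\geq 6$.

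On a special cubic, $F_r$ need not be irreducible, but there is a natural component to look at. Call an $r$-plane on $X$ {\it free} if the partial derivatives of the equation of $X$ span all the quadratic forms on this plane. The free lines are the lines of the first type of Clemens and Griffiths \cite{CG}. The free planes form a smooth open subset $F_r^0\subset F_r$. Under the assumption (\ref{fano}) it is non-empty and irreducible, and its closure is the component constructed by Starr in \cite{St}. This closure is all of $F_r$ when $X$ is general. The same holds for every smooth $X$ when $r=1$ (\cite{BV}), and also when $n\geq r^2+4r+2$, since $F_r$ is then irreducible by a theorem of Beheshti and Riedl \cite{BR}.

Just below the Fano range, at $n=\binom{r+3}{2}-1$, Voisin \cite{V} has defined a rational self-map of $F_r$. A general $r$-plane $U$ on $X$ lies in exactly one $(r+1)$-plane $P$ tangent to $X$ along $U$. Then $P\cap X=2U+U'$, and the map takes $U$ to $U'$. In the Fano range the planes $P$ form a projective space of positive dimension. Repeating the construction, one obtains a sequence of rational varieties mapping to $F_r$. Each step may add as little as one parameter, and the difficulty is to show that the images do not stop growing before they fill $F_r^0$.

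We prove here that they do not. Consequently {\it $F_r^0$ is unirational over $\bar k$ for every smooth cubic and every $r$ satisfying (\ref{fano})}, and it is unirational over $k$ as soon as it has one sufficiently general $k$-point (Theorem 7). In particular, {\it the variety of $r$-planes on a general cubic is unirational if and only if it is Fano}. The case of lines may be known already: I recall seeing it attributed to Mboro \cite{Mb}, but have not checked this. For $r\geq 2$ I know of no earlier result reaching the Fano range.

Section 1 deals with free planes. In Section 2 we show that the correspondence $U\mapsto U'$ is compatible with no fibration, and in Section 3 we iterate it.

\

{\bf 1. Free planes}

\

Until Theorem 7 we work over $\bar k$. Write $\p^n=\p(A)$, the space of lines in a vector space $A$, and let $f\in S^3A^*$ be an equation of $X$. We identify an $r$-plane with the corresponding $(r+1)$-dimensional subspace of $A$. Denoting by $\partial_vf$ the derivative of $f$ along $v\in A$, we have
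\begin{equation}\label{taylor}
f(y+sv)=f(y)+s\,\partial_vf(y)+s^2\,\partial_yf(v)+s^3f(v).
\end{equation}

For any subspace $W\subset A$, consider the linear maps
$$\phi_W:A\to S^2W^*,\qquad w\mapsto \partial_wf|_W,$$
$$\mu_W:\Hom(W,A)=W^*\otimes A\to S^3W^*,\qquad a\otimes w\mapsto a\,\phi_W(w).$$
The second one describes the first order variation of $f|_W$: if $\epsilon^2=0$ and $y\in W$, then $f(y+\epsilon\theta(y))=f(y)+\epsilon\mu_W(\theta)(y)$.

Let $R(W)$ be the graded quotient of the symmetric algebra of $W^*$ by the ideal generated by $\phi_W(A)$. Thus $R_2(W)$ is the cokernel of $\phi_W$, and $R_3(W)$ is the cokernel of $\mu_W$. If $W'\subset W$ is the hyperplane $t=0$, then $R(W')=R(W)/tR(W)$.

A plane $U\in F_r$ is free when $R_2(U)=0$. Its subspaces are then free as well. We also have $R_3(U)=0$, so that $F_r$ is smooth of dimension $\delta_r$ at $U$, with tangent space $\ker\mu_U/\Hom(U,U)$. The kernel $K_U$ of $\phi_U$ contains $U$, and for $U$ free the dimension of $K_U/U$ is
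$$e_r=n-r-\binom{r+2}{2}=n+2-\binom{r+3}{2}.$$
Notice that $e_{r-1}=e_r+r+2$, and that (\ref{fano}) means $e_r\geq 2$. By convention, $F^0_{-1}$ is the point $U=0$.

The following criterion for freeness is a special case of the regularity criterion of Bayer and Stillman \cite{BS}. We give a direct argument.

\medskip

{\bf Lemma 1:} {\it Let $W\subset A$ be a subspace, $R=R(W)$ and $t\in W^*$. Suppose that multiplication by $t$ is surjective from $R_1$ to $R_2$ and injective from $R_2$ to $R_3$. Then $R_2=0$.}

\medskip

{\it Proof:} We have $R_3=R_1R_2=tR_2$, so $t:R_2\to R_3$ is bijective. For $a\in W^*$, define an endomorphism $m_a$ of $R_2$ by $t\,m_a(z)=az$. For $b,c\in W^*$ we get $m_b(tc)=bc$, and therefore $t\,m_am_b(tc)=abc$. This is symmetric in $a$ and $b$, so the $m_a$ commute.

If $R_2\neq 0$, their transposes have a common eigenvector $\lambda\in R_2^*$. The eigenvalue of $m_a$ is linear in $a$, hence equal to $a(p)$ for some $p\in W$. As $m_t$ is the identity, $p\neq 0$. Now
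$$\lambda(ab)=\lambda(m_am_b(t^2))=a(p)b(p)\lambda(t^2).$$
So $\lambda$, viewed as a linear form on $S^2W^*$, is a non-zero multiple of the evaluation at $p$. It vanishes on $\phi_W(A)$, which means that all partial derivatives of $f$ vanish at $p$. This contradicts the smoothness of $X$.

\medskip

For $W\in F^0_{r-1}$, let $F(W)\subset \p(A/W)$ be the scheme of $r$-planes on $X$ containing $W$. The next proposition is essentially due to Starr (\cite{St}, Section 2). We include a proof, since the same method will serve again in Section 2.

\medskip

{\bf Proposition 2:} {\it Let $r\geq 0$.

(i) Suppose that $e_{r-1}\geq 1$, and let $W$ be a general point of $F^0_{r-1}$. Then every $U\in F(W)$ is free. The scheme $F(W)$ is empty if $e_r<0$. Otherwise it is a smooth complete intersection of $r$ quadrics and a cubic in $\p(K_W/W)$, of dimension $e_r$, and its tangent space at $U$ is $\Hom(U/W,K_U/U)$.

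(ii) If $e_r\geq 1$, then $F_r^0$ is non-empty and irreducible.}

\medskip

{\it Proof:} By induction on $r$, we may assume that $F^0_{r-1}$ is non-empty and irreducible.

Let $B$ be the reduced scheme of pairs $W\subset U$ with $W\in F^0_{r-1}$ and $U\in F_r\setminus F_r^0$. Suppose that $B$ dominates $F^0_{r-1}$. By generic smoothness, the differential of $B\to F^0_{r-1}$ is surjective at some point $(W,U)$. So for each $\theta_0\in\ker\mu_W$, the deformation $(1+\epsilon\theta_0)W$ of $W$ lies in a first order deformation of $U$ on which $f$ vanishes. Completing a basis of the former to a basis of the latter, we see that $\theta_0$ extends to some $\theta_1\in \ker\mu_U$.

Let $t\in U^*$ be an equation of $W$. Since $W$ is free, $R_2(U)=tR_1(U)$. Take $q\in S^2U^*$ such that $tq$ is zero in $R_3(U)$, say $tq=\mu_U(\theta)$. The restriction $\theta_0=\theta|_W$ is in $\ker\mu_W$; extend it to $\theta_1\in\ker\mu_U$. Then $\theta-\theta_1$ vanishes on $W$, so it equals $t\otimes w$ for some $w\in A$. This gives $tq=t\phi_U(w)$, and so $q$ is zero in $R_2(U)$. By Lemma 1, $U$ is free, a contradiction. The first assertion of (i) follows.

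By (\ref{taylor}), the subspace spanned by $W$ and $v$ lies on $X$ if and only if
$$\phi_W(v)=0,\qquad \partial_yf(v)=0\ \ \mbox{for all}\ y\in W,\qquad f(v)=0.$$
So $F(W)$ is defined by $r$ quadrics and a cubic in $\p(K_W/W)$, a projective space of dimension $e_r+r+1$. Its tangent vectors at $U$ are the $t\otimes w$, $w\in A/U$, such that $t\phi_U(w)=0$. They form the space $\Hom(U/W,K_U/U)$, which has dimension $e_r$ whenever $U$ is free. This proves (i).

For (ii), let $\Phi$ be the variety of pairs $W\subset U$, where $U\in F_r^0$ and $W$ is a hyperplane in $U$. It is a $\p^r$-bundle over $F_r^0$, so it is smooth of pure dimension $\delta_r+r=\delta_{r-1}+e_r$. The fibers of the projection $\rho:\Phi\to F^0_{r-1}$ have tangent spaces of dimension $e_r$. Hence $\rho$ is smooth, and every component of $\Phi$ dominates $F^0_{r-1}$. By (i), the general fiber of $\rho$ is a smooth complete intersection of positive dimension, so it is non-empty and irreducible. The same is therefore true of $\Phi$ and of $F_r^0$.

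\medskip

For $U$ free, the tangent space to $F_r^0$ at $U$ contains the subspace
$$D_U=\Hom(U,K_U/U).$$
This is usually a small part of the tangent space, but it suffices to detect the constant functions.

\medskip

{\bf Lemma 3:} {\it Suppose that $e_r\geq 1$. Let $h$ be a rational function on $F_r^0$ such that $dh$ vanishes on $D_U$ for general $U$. Then $h$ is constant.}

\medskip

{\it Proof:} We use induction on $r$. For $r=0$, $D_U$ is the whole tangent space.

Let $r\geq 1$, and pull $h$ back to $\Phi$. The tangent spaces $\Hom(U/W,K_U/U)$ to the fibers of $\rho$ are contained in the spaces $D_U$, and the general fiber is irreducible. So $h$ is constant on it: there is a rational function $h_0$ on $F^0_{r-1}$ with $h(U)=h_0(W)$ for general $(W,U)\in\Phi$.

Moving $W$ inside a fixed $U$, we see that $dh_0$ vanishes on $\Hom(W,U/W)$. For $W$ general, this holds for all $U$ in a dense open subset of $F(W)$. Now $F(W)$ is a smooth complete intersection of hypersurfaces of degree at least two, so it lies in no hyperplane of $\p(K_W/W)$. The spaces $\Hom(W,U/W)$ therefore span $D_W$. By induction $h_0$ is constant, and so is $h$.

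\

{\bf 2. The residual correspondence}

\

From here on we assume (\ref{fano}), and we write $F=F_r^0$ and $e=e_r\geq 2$.

Let $\bar Y$ be the variety of pairs $(U,P)$, where $U\in F$ and $P$ is an $(r+1)$-plane with $U\subset P\subset K_U$. It is the projectivization of a vector bundle of rank $e$ over $F$, with fibers $K_U/U$. If $t\in P^*$ is an equation of $U$, the condition $P\subset K_U$ means, by (\ref{taylor}), that
$$f|_P=t^2s\qquad\mbox{for some}\ s\in P^*.$$
When $s\neq 0$, the equation $s=0$ defines the residual $r$-plane $U'$ on $X$. Let $Y\subset \bar Y$ be the open subset where $s\neq 0$ and $U'$ is free. We have two morphisms
$$\pi,\ g:Y\to F,\qquad \pi(U,P)=U,\qquad g(U,P)=U',$$
and $\pi$ is smooth. That $Y$ is non-empty will be shown in Proposition 5.

Let ${\cal U}$ be the tautological bundle on $F$, let ${\cal P}$ be the bundle on $Y$ with fibers $P$, and put $L={\cal P}/\pi^*{\cal U}$. The restriction of $f$ to ${\cal P}$ is a nowhere vanishing section of the subbundle $L^{-2}\otimes{\cal P}^*$ of $S^3{\cal P}^*$. In other words, there is an exact sequence
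\begin{equation}\label{seq}
0\to g^*{\cal U}\to {\cal P}\to L^{-2}\to 0.
\end{equation}
For lines on a cubic fourfold, this sequence is due to Amerik (\cite{A}, Proposition 7). We shall use it to see that $L$ is positive along the fibers of $g$. For this to be useful, these fibers must contain complete curves, although we have discarded the planes which are not free. The next statement shows that nothing was lost in doing so.

\medskip

{\bf Proposition 4:} {\it Let $U'$ be a general point of $F$. Let $P\supset U'$ be any $(r+1)$-plane such that $f|_P=t^2s\neq 0$, where $s$ is an equation of $U'$ in $P$. Then the $r$-plane $U\subset P$ defined by $t=0$ is free.}

\medskip

{\it Proof:} Suppose the contrary. Then the reduced scheme of such triples $(U',P,U)$, with $U'$ free and $U$ not free, dominates $F$ by the first projection. Choose a triple at which the differential of this projection is surjective.

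Let $\theta_0\in\ker\mu_{U'}$. The deformation $(1+\epsilon\theta_0)U'$ is part of a first order deformation of the triple. As before, we can write the deformation of $P$ as $(1+\epsilon\theta_1)P$, where $\theta_1\in\Hom(P,A)$ extends $\theta_0$. Let us identify it with $P[\epsilon]$ by means of $1+\epsilon\theta_1$. The deformation of $U'$ then still has equation $s$, so that $f$ takes the form $(1+\epsilon c)(t+\epsilon t_1)^2s$, with $c$ a scalar and $t_1\in P^*$. We have obtained:

\medskip

$(*)$ every $\theta_0\in\ker\mu_{U'}$ has an extension $\theta_1\in\Hom(P,A)$ such that $\mu_P(\theta_1)=ts\ell$ for some $\ell\in P^*$.

\medskip

We now check the hypotheses of Lemma 1 for the space $U$ and the linear form $s|_U$. Since $U'$ is free, $R_2(P)=sR_1(P)$. Restricting to $U$, we get $R_2(U)=sR_1(U)$, which is the first hypothesis.

As $U'$ is free and $U$ is not, $t$ and $s$ are linearly independent. So $ts$ is the derivative of $f|_P=t^2s$ along a vector of $P$, and it is zero in $R(P)$. It follows that
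$$tR_2(P)=tsR_1(P)=0,\qquad\mbox{hence}\qquad R_3(U)=R_3(P).$$
Take $q\in S^2P^*$ such that $sq$ is zero in $R_3(U)$. By the last equality, $sq=\mu_P(\theta)$ for some $\theta$. The restriction $\theta_0=\theta|_{U'}$ is in $\ker\mu_{U'}$; let $\theta_1$ and $\ell$ be given by $(*)$. Then $\theta-\theta_1=s\otimes w$ for some $w\in A$, and
$$sq=ts\ell+s\phi_P(w).$$
Dividing by $s$ and restricting to $U$, we find $q|_U=\phi_U(w)$, so $q$ is zero in $R_2(U)$. This is the second hypothesis. By Lemma 1, $U$ is free, a contradiction.

\medskip

{\bf Proposition 5:} {\it The variety $Y$ is non-empty and $g$ is dominant. For $U'\in F$ general, every point of $g^{-1}(U')$ lies on a complete irreducible curve contained in $g^{-1}(U')$, on which $L$ has positive degree.}

\medskip

{\it Proof:} Let $U'$ be general, and let $A'$ be a complement to $U'$ in $A$; it has dimension $n-r$. For $v\in A'$, consider the quadratic form
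$$q_v(y,s)=\partial_vf(y)+s\,\partial_yf(v)+s^2f(v)$$
on $U'\oplus\bar k$, so that $f(y+sv)=s\,q_v(y,s)$. In the space of quadratic forms in $r+2$ variables, the squares of linear forms make up a closed irreducible cone of codimension $\binom{r+2}{2}$. Its inverse image under the morphism $v\mapsto q_v$ contains $0$, and each of its components has dimension at least $n-r-\binom{r+2}{2}=e$. This inverse image is again a cone, because $q_{cv}(y,s)=c\,q_v(y,cs)$. It therefore defines a non-empty closed subset $\bar\Gamma\subset\p(A/U')$, all of whose components have dimension at least $e-1\geq 1$.

The subset of $\bar\Gamma$ where $q_v=0$ is the set $F(U')$ of $(r+1)$-planes on $X$ containing $U'$. By Proposition 2 (i), applied with $r+1$ in place of $r$, it is either empty or of dimension $e_{r+1}=e-r-3$. So it has codimension at least two in every component of $\bar\Gamma$. Let $\Gamma$ be its complement, with the reduced structure.

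Each point of $\Gamma$ lies on a complete irreducible curve in $\Gamma$. Indeed, take a component of $\bar\Gamma$ through this point, of dimension $m$, and cut it by $m-1$ general hyperplanes through the point. The intersection misses $F(U')$, and all its components have positive dimension.

For $P\in\Gamma$, the form $q_v$ has rank one, and its kernel is an $r$-plane $U\subset P$. By Proposition 4, $U$ is free. Hence $P\mapsto (U,P)$ is a bijective morphism from $\Gamma$ to $g^{-1}(U')$, and in particular this fiber is non-empty. Finally, the line bundle with fibers $P/U'$ on $\Gamma$ is the restriction of ${\cal O}_{\p(A/U')}(-1)$. By (\ref{seq}), the pull-back of $L^2$ to $\Gamma$ is ${\cal O}_{\Gamma}(1)$, which has positive degree on every complete curve.

\medskip

{\bf Proposition 6:} {\it If $h$ and $h'$ are rational functions on $F$ such that $h\circ\pi=h'\circ g$, then they are constant.}

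\medskip

{\it Proof:} Let $Y'\subset Y$ be the inverse image under $g$ of the open set where $h'$ is regular. The function $h\circ\pi$ is regular on $Y'$. Since $\pi$ is smooth, the polar divisor of $h\circ\pi$ is the inverse image of that of $h$. So $h$ is regular on $\pi(Y')$.

At each point $(U,P)\in Y'$, we may thus restrict $dh$ to the subspace $\Hom(U,P/U)\subset D_U$. This defines a regular section $\alpha$, over $Y'$, of the bundle
$$\pi^*{\cal U}\otimes L^{-1}\subset A\otimes L^{-1}.$$
A general fiber of $g$ is contained in $Y'$. By Proposition 5, it is covered by complete curves on which $L^{-1}$ has negative degree, and $\alpha$ must vanish on each of them. Hence $\alpha=0$.

Now $Y'$ is dense in $\bar Y$. So for general $U$, the lines $P/U$ with $(U,P)\in Y'$ span $K_U/U$, and $dh$ vanishes on all of $D_U$. By Lemma 3, $h$ is constant. As $g$ is dominant, $h'$ is constant too.

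\medskip

{\bf Remark:} For points on a cubic surface, $\Gamma$ is the plane quartic over which the projection from the point $U'$ is branched, and $L$ restricts to a theta-characteristic on it. In the case $e=1$ considered by Voisin, the general fiber of $g$ is finite. Proposition 6 fails there, as it should, since $\pi$ is birational.

\

{\bf 3. Construction of the parametrization}

\

For $m\geq 1$, let $Y_m$ be the scheme of chains $(y_1,\dots,y_m)\in Y^m$ such that $g(y_i)=\pi(y_{i+1})$ for all $i<m$. Define $\pi_m,\ g_m:Y_m\to F$ by
$$\pi_m(y_1,\dots,y_m)=\pi(y_1),\qquad g_m(y_1,\dots,y_m)=g(y_m).$$
Put also $Y_0=F$ and $\pi_0=g_0={\rm id}$.

The scheme $Y_{m+1}$ is an open subset in the projectivization of a vector bundle over $Y_m$, namely in the pull-back of $\bar Y$ by $g_m$. Since $\pi$ and $g$ are dominant, it follows by induction that $Y_m$ is non-empty, smooth and irreducible, and that $\pi_m$ and $g_m$ are dominant. It also follows that every non-empty fiber $\pi_m^{-1}(U)$ is an irreducible rational variety. All these constructions are defined over $k$. So if $U$ is a $k$-point, this fiber is rational over $k$.

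\medskip

{\bf Theorem 7:} {\it Let $X\subset\p^n$ be a smooth cubic hypersurface over a field $k$ of characteristic zero, and let $r\geq 0$ satisfy $n\geq\binom{r+3}{2}$. Then the variety $F_r^0$ of free $r$-planes on $X$ is geometrically irreducible of dimension $\delta_r$. It has a dense open subset $F^*$ with the following property: if $F^*$ contains a plane defined over $k$, then $F_r^0$ is unirational over $k$.

In particular, $F_r^0$ is unirational over $\bar k$, and it is unirational over $k$ if and only if its $k$-points are Zariski dense.}

\medskip

{\it Proof:} The first assertion was proved in Section 1. For the second one, it suffices to find $m$ such that $g_m$ maps the general fiber of $\pi_m$ dominantly to $F$. This can be checked over $\bar k$. We let the loci swept out by chains stabilize, as one does in the construction of rational quotients (\cite{Ca}, \cite{KMM}), except that our chains run in one direction only.

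Let $\bar F$ be the closure of $F$ in the grassmannian, and let $Z_m\subset F\times\bar F$ be the closure of the image of $(\pi_m,g_m)$. For general $U\in F$, the fiber $Z_m(U)$ of $Z_m$ over $U$ is the closure of $g_m(\pi_m^{-1}(U))$. It is therefore irreducible; let $d_m$ be its dimension. Sending $U$ to the Chow form of $Z_m(U)$, in the Pl\"ucker embedding, defines a rational map $z_m$ from $F$ to a projective space.

Let $y$ be a general point of $Y$. Both $\pi(y)$ and $g(y)$ are then general points of $F$. Putting $y$ in front of a chain which starts at $g(y)$, we get
$$Z_m(g(y))\subset Z_{m+1}(\pi(y)).$$
Thus $d_m\leq d_{m+1}$.

Suppose that $d_m=d_{m+1}$. Both sides of the inclusion being irreducible, they are equal, that is,
$$z_{m+1}\circ\pi=z_m\circ g.$$
Proposition 6, applied to the ratios of the homogeneous coordinates, shows that $z_{m+1}$ is constant. So there is a fixed subvariety $Z\subset\bar F$ such that $Z_{m+1}(U)=Z$ for general $U$. It contains the image of $g_{m+1}$, which is dense in $\bar F$. Hence $Z=\bar F$ and $d_m=\delta_r$.

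The sequence $d_m$ starts with $d_0=0$, and we have shown that it increases strictly until it reaches $\delta_r$. We can therefore take $m=\delta_r$, and the theorem is proved.

\medskip

Together with the facts recalled at the beginning, this gives:

\medskip

{\bf Corollary 8:} {\it Let $k$ be algebraically closed.

(i) If $X$ is general and $\delta_r>0$, then $F_r$ is unirational if and only if $n\geq\binom{r+3}{2}$, that is, if and only if it is Fano.

(ii) For every smooth $X$, the variety of lines is unirational when $n\geq 6$, and the variety of all $r$-planes is unirational when $n\geq r^2+4r+2$.}

\medskip

For $r\geq 1$ and $n=\binom{r+3}{2}$, the Picard group of the general $F_r$ has rank one (\cite{DM}, Section 3), and $-K$ is the Pl\"ucker class. We thus get an infinite series of anticanonically embedded unirational Fano manifolds of Picard number one, of dimensions $6$, $14$, $28$ and so on.

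Since Theorem 7 holds for every smooth cubic, it can also be applied to very special ones. Here is a consequence for sums of powers; see \cite{MM} for other results on the birational geometry of such varieties.

\medskip

{\bf Corollary 9:} {\it Let $k$ be algebraically closed, let $G$ be a general cubic form in $m$ variables, and let $N\geq\binom{m+1}{2}+2$. Then the variety $\Sigma$ of $N$-tuples of linear forms $(\ell_1,\dots,\ell_N)$ with $\ell_1^3+\dots+\ell_N^3=G$ is irreducible and unirational.}

\medskip

{\it Proof:} The $N$-tuples such that the $\ell_i^2$ span all quadratic forms make up a dense open subset $\Omega$ of the space of all $N$-tuples. The map $(\ell_i)\mapsto\sum\ell_i^3$ has surjective differential on $\Omega$, so it is dominant. For $G$ general, $\Sigma$ is therefore non-empty and $\Omega\cap\Sigma$ is dense in it.

Consider the smooth cubic
$$x_1^3+\dots+x_N^3=G(y_1,\dots,y_m)$$
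in $\p^n$, where $n=N+m-1\geq\binom{m+2}{2}$. Sending $(\ell_i)$ to the plane $x_i=\ell_i(y)$ identifies $\Sigma$ with an open subset of $F_{m-1}$. The derivative along $x_i$ restricts to this plane as $3\ell_i^2$, so the planes coming from $\Omega$ are free. Hence $\Omega\cap\Sigma$ is a non-empty open subset of $F^0_{m-1}$, and Theorem 7 applies.

\medskip

{\bf Remark 10:} If $k$ is the field of real numbers or a $p$-adic field, a smooth geometrically irreducible variety with a $k$-point has a Zariski dense set of them. So over such a field, any one free $r$-plane defined over $k$ makes $F_r^0$ unirational over $k$.

Over an arbitrary field, our construction does need a general starting point: for $r=0$, the chains starting at an Eckardt point never leave it. Koll\'ar \cite{K} shows by another argument that for $r=0$ every rational point is nevertheless enough. I do not know whether this remains true for $r\geq 1$.

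\end{document}
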